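\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A short proof of Jacobson's theorem on algebraic subgroups of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Jacobson showed that the Zariski-closed non-elementary subgroups of an acylindrically hyperbolic group are exactly those non-elementary subgroups that lie between the centralizer and the normalizer of a finite subgroup. We give a short proof from the definitions. Acylindricity implies that only finitely many conjugates of an element fix a given boundary point. B.~H.~Neumann's lemma on coverings by cosets then supplies the two points needed for a ping-pong argument.
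\end{abstract}

\vspace{-2mm} \hspace{3mm} \textbf{MSC Subject Classification:} 20F70, 20F67, 20F65.

\tableofcontents


\section{Introduction}


Let $G$ be a group. An \textit{equation} over $G$ is an expression $w(x)=1$, where $w(x)$ belongs to the free product of $G$ with an infinite cyclic group $\langle x \rangle$. Substituting $g \in G$ for $x$ produces an element $w(g)$ of $G$, and $g$ is a \textit{solution} if $w(g)=1$.

\begin{defn}
The \textit{Zariski topology} on $G$ is the coarsest topology in which the solution set of every equation is closed. It has a basis consisting of the sets
$$U_W=\{ g \in G \mid w(g) \neq 1 \text{ for all } w \in W \},$$
where $W \subseteq G \ast \langle x \rangle$ is finite. Subgroups that are closed in this topology are called \textit{algebraic}.
\end{defn}

\begin{ex}\label{cent}
If $K \leq G$ and $a \in G$, then the coset $aC_G(K)$ is closed, being the solution set of the system $\{[a^{-1}x,k]=1 \mid k \in K\}$.
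\end{ex}

Work of Kharlampovich and Myasnikov on definable sets \cite{KM} implies that the proper algebraic subgroups of a torsion-free non-elementary hyperbolic group are cyclic. Jacobson \cite{Jac} extended this to acylindrically hyperbolic groups, with torsion allowed. His statement uses the following terms. As in \cite{Osin}, hyperbolic spaces are geodesic and groups act on them by isometries.

\begin{defn}\label{acyl}
An action of $G$ on a metric space $(S,d)$ is \textit{acylindrical} if to every $\varepsilon>0$ there correspond $R,N>0$ with the following property: given two points at distance at least $R$, at most $N$ elements of $G$ move both of them by at most $\varepsilon$.
\end{defn}

\begin{defn}
A subgroup $H \leq G$ is \textit{non-elementary} if $G$ has an acylindrical action on a hyperbolic space for which $H$ has at least three limit points in the Gromov boundary. The group $G$ is \textit{acylindrically hyperbolic} if this holds for $H=G$.
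\end{defn}

Our purpose is to give a simple proof of the following result.

\begin{thm}[{\cite[Thm. 1.8]{Jac}}]\label{main}
Let $H$ be a non-elementary subgroup of an acylindrically hyperbolic group $G$. Then $H$ is algebraic if and only if $C_G(K) \leq H \leq N_G(K)$ for some finite subgroup $K \leq G$.
\end{thm}

We also recover the stronger statement \cite[Thm. 3.11]{Jac} about Zariski closures (see Theorem \ref{strong}).

The proof in \cite{Jac} rests on the theory of hyperbolically embedded subgroups. It first replaces the action by a cobounded one, using \cite[Thm. 5.4]{Osin} and \cite[Cor. 6.12]{DGO}. It then takes from \cite[Lem. 5.6]{Hull} a large family of non-commensurable loxodromic elements with prescribed maximal elementary subgroups, embeds these subgroups hyperbolically by \cite[Thm. 6.8]{DGO}, and studies equations by means of the bound on isolated components of polygons in \cite[Prop. 4.14]{DGO}.

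A more direct approach, by ping-pong on a boundary, is known for a neighboring result: the theorem of Hull and Osin \cite{HO} that an acylindrically hyperbolic group without non-trivial finite normal subgroups satisfies no non-trivial mixed identity. The closest work is that of Rybak \cite[Thm. B, Cor. C]{Rybak}, which generalizes a result for trees from \cite{FLMS}. She shows that a group with a general type action that is topologically free on the limit set has no non-trivial mixed identities and no non-trivial proper \textit{normal} algebraic subgroups. See also Ozawa \cite[Sec. 3]{Ozawa}. This approach starts from topological freeness, which for acylindrically hyperbolic groups is a theorem in its own right \cite{AD,Rybak,Yang}. Moreover, the cited statements do not cover Theorem \ref{main}, where the coefficients of an equation need not preserve the limit set of $H$, and $K$ need be neither trivial nor normal.

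We keep the ping-pong and replace topological freeness by an argument with cosets. Let $K$ consist of the elements of $G$ that have finitely many $H$-conjugates; this turns out to be a finite group. By acylindricity, a boundary point $\xi$ is fixed by only finitely many conjugates of any element $g$. Hence the set of $t \in H$ for which $g$ fixes $t\xi$ is a finite union of cosets of $C_H(g)$, and this subgroup has infinite index in $H$ unless $g \in K$. By a lemma of B.~H.~Neumann \cite{Neumann}, finitely many such cosets cannot cover $H$. So some point of the orbit $H\xi$ is moved by all the coefficients outside $K$ of any finite set of equations.

The whole argument takes place in the given action. It needs no loxodromic elements, elementary subgroups, quasi-geodesics, classification of actions, or topology on the boundary. Everything that we use beyond the definition of the boundary is proved below, including Neumann's lemma.

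Several ingredients are borrowed. The easy implication of Theorem \ref{main}, the plan of showing that the closure of $H$ contains $C_G(K)$, and the simplification of equations on $C_G(K)$ are Jacobson's. The ping-pong is classical, and we use it in the form given for axial sequences in \cite[Sec. 3]{Ozawa}. The group $K$ is the largest finite subgroup normalized by $H$. It is usually constructed as an intersection of maximal elementary subgroups (\cite{Olsh}, \cite[Lem. 5.5]{Hull}, \cite[Lem. 5.6]{AMS}), and its description by conjugates is implicit in that construction. Lemma \ref{stab} is a version of a standard estimate; compare the proof of \cite[Lem. 1.1]{AD}. Neumann's lemma also figures in the work of Marimon and Pinsker \cite{MP} on mixed identities in permutation groups. What we contribute is the way these are combined, in particular Proposition \ref{general}.

In Section \ref{appl} we note two consequences. The first also follows at once from \cite{Jac}, and the case $H=G$ of the second is the theorem of Hull and Osin.

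\begin{cor}\label{closure}
Let $H$ be a non-elementary subgroup of an acylindrically hyperbolic group $G$, and let $K$ be the largest finite subgroup of $G$ normalized by $H$.
\begin{itemize}
\item[(a)] The Zariski closure of $H$ is $HC_G(K)$.
\item[(b)] If $K=\{1\}$, then $H$ meets $U_W$ for every finite set $W$ of non-trivial elements of $G \ast \langle x \rangle$.
\end{itemize}
\end{cor}


\section{Preliminaries}


\subsection{Algebraic subgroups and cosets}

The first lemma is the easy half of Theorem \ref{main}. It holds in any group.

\begin{lem}\label{easy}
If $K \leq G$ is finite and $C_G(K) \leq H \leq N_G(K)$, then $H$ is algebraic.
\end{lem}

\begin{proof}
The quotient $N_G(K)/C_G(K)$ embeds in the finite group $\mathrm{Aut}(K)$. Thus $H$ is a finite union of the closed sets of Example \ref{cent}.
\end{proof}

\begin{lem}[{\cite[Lem. 4.1]{Neumann}}]\label{neumann}
No group is covered by finitely many left or right cosets of subgroups of infinite index.
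\end{lem}

\begin{proof}
Since $At=t(t^{-1}At)$, it is enough to consider left cosets. Suppose that a cover exists, choose one involving as few subgroups as possible, and let $A$ be one of these subgroups. Some coset $aA$ does not appear in the cover, so it is covered by the cosets of the other subgroups. Translating, we see that every left coset of $A$ is covered by finitely many left cosets of the other subgroups. Hence $A$ can be dispensed with, a contradiction.
\end{proof}

\subsection{Groups acting on hyperbolic spaces}

Let $G$ act on a geodesic metric space $(S,d)$ with base point $o$. The \textit{Gromov product} is
$$(y|z)_p=\tfrac12\big(d(p,y)+d(p,z)-d(y,z)\big),$$
and we write $(y|z)$ for $(y|z)_o$. Moving one of $p,y,z$ by a distance $D$ changes $(y|z)_p$ by at most $D$. Expanding the products gives
\begin{equation}\label{sum}
d(p,y)=(y|z)_p+(p|z)_y,
\end{equation}
and in particular, for $g \in G$,
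\begin{equation}\label{sumg}
d(o,go)=(go|gz)+(g^{-1}o|z).
\end{equation}
We assume that $S$ is \textit{hyperbolic}, that is, there is $\delta>0$ such that
\begin{equation}\label{hyp}
(y|z)_p \geq \min\{(y|q)_p,(q|z)_p\}-\delta \quad \text{for all } p,q,y,z \in S.
\end{equation}

A sequence $(y_n)$ in $S$ \textit{converges at infinity} if $(y_m|y_n) \to \infty$ as $m,n \to \infty$; in that case $d(o,y_n) \to \infty$. Two such sequences $(y_n)$ and $(z_n)$ are equivalent if $(y_n|z_n) \to \infty$. The \textit{Gromov boundary} $\partial S$ is the set of equivalence classes, and $y_n \to \xi$ means that $(y_n)$ lies in the class $\xi$. These notions do not depend on $o$, so $G$ acts on $\partial S$. We denote the stabilizer of $\xi$ by $G_\xi$. A \textit{limit point} of $H \leq G$ is the class of a sequence in the orbit $Ho$.

We use the following two facts freely. Suppose that $y_n \to \xi$.
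\begin{itemize}
\item We have $z_n \to \xi$ if and only if $(y_n|z_n) \to \infty$, by (\ref{hyp}). In particular, $z_n \to \xi$ if $d(y_n,z_n)$ is bounded.
\item If $z_n \to \eta \neq \xi$, then $(y_n|z_n)$ is bounded, by the first fact applied to subsequences.
\end{itemize}

\begin{lem}\label{attract}
Let $u_n \in G$ and $z_n \in S$. If $u_no \to \xi$ and $(u_n^{-1}o|z_n)$ is bounded, then $u_nz_n \to \xi$.
\end{lem}

\begin{proof}
By (\ref{sumg}), $(u_no|u_nz_n)=d(o,u_no)-(u_n^{-1}o|z_n) \to \infty$.
\end{proof}

The sequence in the next statement takes the place of the powers of a loxodromic element.

\begin{cor}\label{sequence}
A subgroup of $G$ that has a limit point contains a sequence $(h_n)$ such that both $(h_no)$ and $(h_n^{-1}o)$ converge at infinity, possibly to the same point.
\end{cor}

\begin{proof}
Take $u_n$ in the subgroup with $u_no \to \xi$. If $(u_n^{-1}o)$ converges at infinity, put $h_n=u_n$. Otherwise $(u_n)$ has subsequences $(a_n)$ and $(b_n)$ with $(a_n^{-1}o|b_n^{-1}o)$ bounded. Then $a_nb_n^{-1}o \to \xi$ and $b_na_n^{-1}o \to \xi$ by Lemma \ref{attract}, so put $h_n=a_nb_n^{-1}$.
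\end{proof}


\section{Proof of the main result}\label{proofsec}


Throughout this section, $G$ acts acylindrically on a hyperbolic space $S$, and $H \leq G$ has at least three limit points. Set
$$K=\{ g \in G \mid C_H(g) \text{ has finite index in } H \}, \qquad H_0=H \cap C_G(K).$$
Thus $K$ consists of the elements of $G$ with finitely many $H$-conjugates. It is a subgroup, it is normalized by $H$, and it contains every finite subgroup normalized by $H$.

\subsection{Moving a boundary point into general position}

The heart of the proof is the following proposition.

\begin{prop}\label{general}
Let $F \subseteq G$ and $Y \subseteq \partial S$ be finite. Then every $H_0$-orbit in $\partial S$ contains a point that lies outside $Y$ and is fixed by no element of $F \setminus K$.
\end{prop}

We derive it from two finiteness lemmas. Acylindricity enters only through the first.

\begin{lem}\label{stab}
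Let $\xi \in \partial S$ and $D \geq 0$. Only finitely many elements of $G_\xi$ move some point of $S$ by at most $D$. In particular, $G_\xi$ contains only finitely many conjugates of any given element of $G$.
\end{lem}

\begin{proof}
Let $R,N$ correspond to $\varepsilon=3D+6\delta$ in Definition \ref{acyl}. Let $A \subseteq G_\xi$ be a finite set such that each $g \in A$ moves some point $p_g$ by at most $D$. We show that $|A| \leq N$.

Choose $r>0$ with $r>d(o,p_g)+\delta$ for all $g \in A$. Since $A$ fixes $\xi$, a sufficiently late term $z$ of a sequence converging to $\xi$ satisfies
$$d(o,z) \geq r+R \quad \text{and} \quad (z|gz)_{p_g} \geq 2r+R \quad \text{for all } g \in A.$$
Fix a geodesic from $o$ to $z$, and let $y$ be either of its two points at distance $r$ and $r+R$ from $o$. It suffices to prove that $d(y,gy) \leq \varepsilon$ for every $g \in A$.

Write $p=p_g$ and $\ell=d(p,y)$, so that $\ell \leq 2r+R$. Since $(o|z)_y=0$ and $(o|p)_y \geq r-d(o,p)>\delta$, inequality (\ref{hyp}) forces $(p|z)_y \leq \delta$. Using (\ref{sum}), the choice of $z$, and $d(p,gp) \leq D$ in turn, we obtain
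$$(y|z)_p \geq \ell-\delta, \qquad (z|gz)_p \geq \ell, \qquad (gz|gy)_p \geq (z|y)_p-D \geq \ell-\delta-D.$$
Two applications of (\ref{hyp}) give $(y|gy)_p \geq \ell-D-3\delta$. As $d(p,gy) \leq \ell+D$, it follows that
$$d(y,gy)=\ell+d(p,gy)-2(y|gy)_p \leq 3D+6\delta.$$

For the last assertion, note that $tgt^{-1}$ moves the point $to$ by $d(o,go)$ for every $t \in G$.
\end{proof}

\begin{lem}\label{finite}
The group $K$ is finite. Consequently, it is the largest finite subgroup of $G$ normalized by $H$, and $H_0$ has finite index in $H$.
\end{lem}

\begin{proof}
For $k \in K$, the distance $d(ho,kho)=d(o,h^{-1}kho)$ takes finitely many values as $h$ ranges over $H$. Hence $K$ fixes every limit point of $H$. By Lemma \ref{stab}, it remains to bound $d(o,ko)$ independently of $k \in K$.

Choose sequences $(z_{i,n})_n$, $i=1,2,3$, converging to three distinct limit points of $H$, and choose $M$ with $(z_{i,n}|z_{j,n}) \leq M$ for all $n$ and all $i \neq j$. Given $k \in K$, take $n$ so large that the three points $z_i=z_{i,n}$ satisfy $(kz_i|z_i)>M+2\delta$. By (\ref{hyp}), a point $q \in S$ satisfies $(q|z_i)>M+\delta$ for at most one $i$. So for some $i$ we have both
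$$(ko|z_i) \leq M+\delta \quad \text{and} \quad (k^{-1}o|z_i) \leq M+\delta.$$
The first inequality, together with (\ref{hyp}) and the choice of $n$, gives $(ko|kz_i) \leq M+2\delta$. Now (\ref{sumg}) yields $d(o,ko) \leq 2M+3\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
Let $\xi \in \partial S$. By Lemma \ref{neumann}, it is enough to cover the set of $t \in H_0$ for which $t\xi$ fails one of the requirements by finitely many cosets of infinite index subgroups of $H_0$.

Let $g \in F \setminus K$. Then $C_{H_0}(g)$ has infinite index in $H_0$, because $H_0$ has finite index in $H$. If $g$ fixes $t\xi$, then $t^{-1}gt \in G_\xi$. By Lemma \ref{stab} this leaves finitely many possibilities for $t^{-1}gt$, and each of them confines $t$ to one coset of $C_{H_0}(g)$.

The condition $t\xi \in Y$ confines $t$ to finitely many cosets of $P=H_0 \cap G_\xi$. Suppose that $P$ has finite index in $H_0$, and hence in $H$. By Lemma \ref{stab}, each element of $P$ has finitely many $P$-conjugates, so it commutes with a finite index subgroup of $H$. Thus $P \leq K$. Then $H$ is finite by Lemma \ref{finite}, which is absurd. So $P$ has infinite index in $H_0$.
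\end{proof}

\subsection{Proof of Theorem \ref{main}}

Every element of $G \ast \langle x \rangle$ is represented by a word
\begin{equation}\label{word}
w(x)=g_mx^{e_m} \cdots g_2x^{e_2}g_1x^{e_1}g_0, \qquad m \geq 0, \quad g_i \in G, \quad e_i=\pm1,
\end{equation}
in which the coefficients $g_i$ may be trivial. Call this word \textit{$K$-reduced} if $g_i \notin K$ whenever $0<i<m$ and $e_{i+1}=-e_i$.

\begin{lem}\label{pingpong}
Let $W$ be a finite set of $K$-reduced words, each with $m \geq 1$. Then there is $h \in H_0$ such that $w(h) \neq 1$ for all $w \in W$.
\end{lem}

\begin{proof}
Having finite index in $H$, the subgroup $H_0$ has the same limit points as $H$. Corollary \ref{sequence} therefore provides $h_n \in H_0$ and $\eta_{1},\eta_{-1} \in \partial S$ with $h_n^{e}o \to \eta_{e}$ for $e=\pm1$.

Let $F$ consist of the coefficients of the words in $W$ and their inverses. Applying Proposition \ref{general} twice, choose $s \in H_0$ and then $t \in H_0$ so that neither of the points $\xi_1=s\eta_1$ and $\xi_{-1}=t\eta_{-1}$ is fixed by an element of $F \setminus K$, and $\xi_{-1} \notin F\xi_1$. The elements $x_n=sh_nt^{-1}$ of $H_0$ satisfy
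$$x_n^{e}o \to \xi_e \quad \text{for } e=\pm1.$$

Let $w \in W$ be as in (\ref{word}). Then
\begin{equation}\label{apart}
g_i\xi_{e_i} \neq \xi_{-e_{i+1}} \quad \text{for } 0<i<m.
\end{equation}
Indeed, if $e_{i+1}=-e_i$, this holds because $g_i \in F \setminus K$. If $e_{i+1}=e_i$, it holds because $\xi_{-1} \notin F\xi_1$ and $F=F^{-1}$.

Put $w_i(x)=g_ix^{e_i} \cdots g_1x^{e_1}g_0$. We claim that $w_i(x_n)o \to g_i\xi_{e_i}$ for $1 \leq i \leq m$. This is true for $i=1$, since $x_n^{e_1}g_0o$ stays at bounded distance from $x_n^{e_1}o$. If it is true for some $i<m$, then by (\ref{apart}) the sequences $x_n^{-e_{i+1}}o$ and $w_i(x_n)o$ have different limits, so their Gromov products are bounded. Lemma \ref{attract} gives $x_n^{e_{i+1}}w_i(x_n)o \to \xi_{e_{i+1}}$, and applying $g_{i+1}$ proves the claim for $i+1$.

In particular $w(x_n)o$ converges at infinity, so $w(x_n) \neq 1$ for all large $n$. As $W$ is finite, we may take $h=x_n$ with $n$ large.
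\end{proof}

\begin{thm}\label{strong}
The Zariski closure of $H$ contains $C_G(K)$.
\end{thm}

\begin{proof}
Let $c \in C_G(K)$ and let $U_W$ be a basic neighborhood of $c$. We find an element of $H$ in $U_W$.

Replacing a subword $x^{-e}kx^{e}$, where $k \in K$, by $k$ lowers the number $m$ in (\ref{word}) and does not change the values of the word on $C_G(K)$. Hence each $w \in W$ agrees on $C_G(K)$ with a $K$-reduced word $w'$. If $w'$ has $m=0$, then it is the constant $w(c) \neq 1$. Applying Lemma \ref{pingpong} to the remaining words $w'$, we obtain $h \in H \cap C_G(K)$ with $w(h)=w'(h) \neq 1$ for all $w \in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an acylindrical action of $G$ on a hyperbolic space for which $H$ has at least three limit points. The subgroup $K$ defined above is normalized by $H$, and it is finite by Lemma \ref{finite}. If $H$ is algebraic, then $C_G(K) \leq H$ by Theorem \ref{strong}. The converse is Lemma \ref{easy}.
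\end{proof}


\section{Applications}\label{appl}


\begin{proof}[Proof of Corollary \ref{closure}]
By Lemma \ref{finite}, the group $K$ in the statement is the one defined in Section \ref{proofsec}.

(a) Left multiplication by $a \in G$ is a homeomorphism, since it carries the solution set of $w(x)=1$ to that of $w(a^{-1}x)=1$. So the closure of $H$ is invariant under left multiplication by $H$, and it contains $HC_G(K)$ by Theorem \ref{strong}. On the other hand, $HC_G(K)$ is a subgroup lying between $C_G(K)$ and $N_G(K)$, so it is closed by Lemma \ref{easy}.

(b) If $K=\{1\}$, then every element of $G \ast \langle x \rangle$ outside $G$ is represented by a $K$-reduced word with $m \geq 1$. Apply Lemma \ref{pingpong} to $W \setminus G$. The elements of $W \cap G$ are non-trivial constants and impose no condition.
\end{proof}


\end{document}
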